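# The homomorphism threshold of odd cycles is exponentially small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Xu proved that $k^{-4k+O(1)}\le\delta_{\rm hom}(C_{2k-1})<1/(2k-1)$ and conjectured that this threshold is $o(1/k)$. We prove
$$k^{-(1+o(1))k}\le\delta_{\rm hom}(C_{2k-1})\le 2^{-\Omega(k)}.$$
We also improve both of their bounds explicitly for every $k\ge3$. In particular, $1/8\le\delta_{\rm hom}(C_5)\le3/16$.

## 1. Introduction

Throughout, $m=2k-1\ge5$. The *homomorphism threshold* $\delta_{\rm hom}(C_m)$ is the infimum of those $\alpha$ for which every sufficiently large $n$-vertex $C_m$-free graph with minimum degree at least $\alpha n$ has a homomorphism to a $C_m$-free graph whose order is bounded in terms of $\alpha$ and $m$.

### Previous results

Letzter and Snyder [LS] (for $m=5$) and Ebsen and Schacht [ES] proved $\delta_{\rm hom}(C_m)\le1/m$. Sankar [Sa] proved that the threshold is positive. See [HL] for a survey. The best general bounds we know of are due to Wang, Wang and Xu [WWX]:
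$$\frac1{2\left((k-1)^{4k-5}(2k-1)+\frac{(k-1)^{4k-5}-1}{k-2}\right)}\le\delta_{\rm hom}(C_{2k-1})\le\frac{4(k-1)}{4(k-1)(2k-1)+1}.$$
They conjectured that $m\,\delta_{\rm hom}(C_m)\to0$.

For the pentagon their upper bound is $8/41$. Bourneuf, Steiner, Thomassé and Wigderson [BSTW] showed that the threshold for mapping $\{C_3,C_5\}$-free graphs to bounded $K_t$-free graphs is $1/(3t)$. Taking $t=5$ gives $\delta_{\rm hom}(C_5)\ge1/15$.

### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, for all sufficiently large odd $m$,
$$m^{-(1/2+o(1))m}\le\delta_{\rm hom}(C_m)\le2^{-cm}.$$
Moreover, every sufficiently large $n$-vertex $C_m$-free graph with minimum degree at least $2^{-cm}n$ is $(m-1)$-colourable.

This proves the conjecture of [WWX] and determines $\log(1/\delta_{\rm hom}(C_m))$ up to a factor $O(\log m)$. That factor remains open, and we do not optimise $c$. The proof also gives a statement with no degree condition.

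**Theorem 2.** There is $c>0$ such that, for all sufficiently large odd $m$, every $C_m$-free graph with at most $2^{cm}$ vertices is $(m-1)$-colourable.

The graph $K_{m-1}$ shows that $m-1$ colours may be needed. Finally, we improve both previous bounds for each individual $k$.

**Theorem 3.**

1. $\frac18\le\delta_{\rm hom}(C_5)\le\frac3{16}$.
2. $\delta_{\rm hom}(C_7)\le\frac18$, and $\delta_{\rm hom}(C_{2k-1})\le\frac1{4k-4}$ for $k\ge5$.
3. $\delta_{\rm hom}(C_{2k-1})\ge\frac15(k-1)^{-(2k-3)}$ for $k\ge4$.

All our upper bounds come from $(m-1)$-colourings. This suffices because $K_{m-1}$ is $C_m$-free.

### Sources of ideas

Lemma 4, Lemma 11 and the use of Mycielski graphs come from [WWX]. Ball growing is classical; see [KST]. Our arguments with breadth-first search (BFS) trees build on [BS, EFRS, Ve]. The use of hubs and near-cliques is inspired by Keevash, Long and Skokan [KLS], and recolouring with a spare colour by Albertson [Al]. The graph in Lemma 13 is a lattice version of the Borsuk graph [EH], akin to generalised Kneser graphs. The lower bound for $C_5$ uses a mod 2 form of Sankar's homotopy idea [Sa].

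### Standard tools

We write $\log$ for $\log_2$. The length of a path is its number of edges. The edges of a closed odd walk contain an odd cycle. A graph with $v\ge1$ vertices and at least $dv$ edges has a subgraph of minimum degree at least $d$. Besides the regularity lemma, the Borsuk–Ulam theorem and standard concentration inequalities, we use the following results.

* **Chord lemma** [BS, Ve]. Partition the vertices of a cycle with a chord into nonempty sets $A,B$. For each odd $j$ less than the length of the cycle, this graph has a path of length $j$ with one end in $A$ and the other in $B$.
* **Dirac** [Di]. A connected $v$-vertex graph of minimum degree $d$ has a path with $\min(v,2d+1)$ vertices.
* **Pósa** [Po]. In a graph with $v\ge3$ vertices and minimum degree at least $(v+j)/2$, any $j$ disjoint edges lie on a Hamilton cycle.

Three further results are stated in Section 6.

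## 2. Good edges and the explicit upper bounds

Call an edge *bad* if it lies on an odd cycle of length at most $m$, and *good* otherwise. The next lemma is the argument of [WWX], for an arbitrary density.

**Lemma 4.** Fix $\delta>0$ and let $n$ be large. In an $n$-vertex $C_m$-free graph of minimum degree at least $\delta n$, every vertex meets at most $2/\delta$ bad edges.

*Proof.* Let $x,y$ be joined by a path $P$ of odd length $p\le m-2$. Suppose they have a set $A$ of $t=\lceil2m/\delta\rceil$ common neighbours outside $P$. There are at least $t(\delta n-t-m)\ge mn$ edges from $A$ to the vertices outside $A\cup V(P)$. These edges contain a subgraph of minimum degree at least $m$, and hence a path of even length $m-p-2$ with its ends in $A$. Together with $P$ this gives a $C_m$. So $x,y$ have fewer than $t+m$ common neighbours.

Now let $ux,uy$ be distinct bad edges, and let $C$ be an odd cycle through $ux$ of length at most $m-2$. If $y\in C$, one of the two $x$–$y$ arcs of $C$ is odd. Otherwise $C-ux+uy$ is an odd $x$–$y$ path. In both cases the previous paragraph applies to $x,y$. So if $u$ met $\lceil2/\delta\rceil$ bad edges, the neighbourhoods of their other ends would cover at least $2n-O(1)$ vertices, which is impossible. ∎

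For such a graph $G$, let $G_0$ be the spanning subgraph of good edges, and put $d=\delta(G_0)\ge\delta n-2/\delta$. Let $N^j(v)$ be the set of ends of walks of length exactly $j$ from $v$ in $G_0$, and write $N=N^1$. All edges of an odd cycle of length at most $m$ are bad, so:

**(A)** Every closed walk of odd length at most $m$ in $G$ uses at least three bad edges.

In particular, each $N^2(v)$ is independent in $G$. This gives:

**(B)** If $s_1,\dots,s_t$ is a maximal family in $X\subseteq V(G)$ with the sets $N(s_i)$ pairwise disjoint, then the independent sets $N^2(s_i)$ cover $X$.

We also use the following fact, valid in any graph.

**(C)** Let $P,Q$ be independent sets such that no vertex has neighbours in both. If $G-(P\cup Q)$ is $j$-colourable with $j\ge1$, then $G$ is $(j+1)$-colourable.

To see this, take one colour class. Add to $Q$ its vertices that have a neighbour in $P$, and add its other vertices to $P$.

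*Proof of the upper bounds in Theorem 3.* By Lemma 4, it suffices to prove $\chi(G)\le m-1$ in the following three cases.

**Case $m\ge9$ and $d>n/(2m-2)$.** Take a maximal family of good edges $s_is_i'$, $1\le i\le t$, with the sets $N(s_i)\cup N(s_i')$ pairwise disjoint. Each such set has at least $2d$ elements, so $t\le m-2$.

Applying maximality to a good edge at a vertex $v$ shows that $v\in N^3(s_i)\cup N^3(s_i')$ for some $i$. By (A), the pair $N^3(s_i),N^3(s_i')$ satisfies the hypothesis of (C). Applying (C) $t$ times gives $\chi(G)\le t+1\le m-1$.

**Case $m=7$ and $d>n/8$.** Fix a vertex $s$. By (A), the sets $P=N^2(s)$ and $Q=N^3(s)$ satisfy the hypothesis of (C). For $v\notin P\cup Q$, the set $N(v)$ avoids $N(s)\cup N^2(s)$, which has at least $2d$ elements. So $G-(P\cup Q)$ is $5$-colourable by (B), and $\chi(G)\le6$.

**Case $m=5$ and $d>3n/16$.** Suppose $\chi(G)\ge5$. By (B), every maximal family of vertices with disjoint sets $N(\cdot)$ has at least five members. Thus $\sigma=n-5d$ satisfies $0\le3\sigma<d$.

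Fix $s$ and let $a\in N(s)$. Extend $s,a$ to such a family $s,a,s_3,s_4,s_5$. Let $Y$ be the complement of $N(s_3)\cup N(s_4)\cup N(s_5)$, and put
$$P=\{v:N(v)\subseteq Y\setminus N(a)\},\qquad Q=\{v:N(v)\subseteq Y\setminus N(s)\}.$$
By (A), no $N(v)$ meets both $N(s)$ and $N(a)$. So the three independent sets $N^2(s_i)$ cover $G-(P\cup Q)$.

The set $Y\setminus N(a)$ contains $N(s)$ and has at most $d+\sigma$ elements. Hence $|N(s)\setminus N(p)|\le\sigma$ for $p\in P$. Likewise $|N(a)\setminus N(q)|\le\sigma$ for $q\in Q$. In particular, $P\subseteq N^2(s)$ and $Q\subseteq N^2(a)$ are independent.

By (C), some $p\in P$ and $q\in Q$ have a common neighbour in $G$. By (A), no good edge joins $N(p)$ to $N(q)$. Put $E_a=N(s)\setminus N(p)$ and $M_a=N(a)\cap N(q)$. Then
$$|E_a|\le\sigma,\qquad |M_a|\ge d-\sigma,\qquad N(a')\cap M_a=\emptyset\quad\text{for all }a'\in N(s)\setminus E_a.$$
As $3\sigma<d$, we can choose $a_1,\dots,a_4\in N(s)$ with $a_j\notin E_{a_i}$ for $i<j$. The sets $M_{a_1},M_{a_2},M_{a_3},N(a_4)$ are disjoint, so $|N^2(s)|\ge4d-3\sigma>3d$.

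This holds for every $s$. For a good edge $ss'$, the sets $N^2(s)$ and $N^2(s')$ are disjoint by (A). So $n>6d$, a contradiction. ∎

## 3. Two general lemmas

**Lemma 5.** For every integer $K\ge2$ there is an integer $D$ with the following property. Let $\Gamma$ be a graph with $t\ge1$ distinguished vertices, called terminals. Suppose each terminal is the start of $D$ paths of length at most $5$ which end at other terminals and are disjoint apart from their start. Then $\Gamma$ has a cycle of length at most $10\log t+D$ through at least $K$ terminals.

*Proof.* We first show that a bipartite graph with $v$ vertices and at least $12Kv$ edges has a cycle of length between $2K$ and $2K+2\log v$.

Pass to a subgraph of minimum degree at least $12K$ and take BFS levels $S_0,S_1,\dots$. Let $i$ be least with $|S_{i+1}|\le2|S_i|$. Then $1\le i\le\log v$ and $|S_{i-1}|\le|S_i|$. One of $S_{i-1}\cup S_i$ and $S_i\cup S_{i+1}$ spans at least $6K|S_i|$ edges on at most $3|S_i|$ vertices. It therefore contains a subgraph of minimum degree at least $2K$, and hence a path of length $2K$ with both ends in the level nearer the root. Close this path through the BFS tree.

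Now consider the $Dt$ given paths. At least a fifth of them have the same length $r$. Label the vertices of $\Gamma$ randomly from $\{0,\dots,5\}$, and keep the paths $p_0\dots p_r$ in which each $p_j$ has label $j$. For some labelling, the resulting family $\mathcal P_0$ has at least $Dt/(5\cdot6^6)$ members.

Suppose $\mathcal P_{j-1}\subseteq\mathcal P_0$ has been defined, and no two of its paths share a vertex in positions $1,\dots,j-1$. Let $V_j$ be the set of its vertices in position $j$. The segments $p_0\dots p_j$ form a subdivision of a simple bipartite graph between the starting terminals and $V_j$. This graph has $|\mathcal P_{j-1}|$ edges and at most $t+|V_j|\le(D+1)t$ vertices.

If $|\mathcal P_{j-1}|\ge12K(t+|V_j|)$, the first part gives a cycle through at least $K$ terminals. Its length is at most $10K+10\log((D+1)t)$, which is at most $10\log t+D$ for large $D$.

Otherwise, form $\mathcal P_j$ by keeping one path for each vertex of $V_j$. Then
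$$|\mathcal P_j|=|V_j|\ge|\mathcal P_{j-1}|/(12K)-t.$$
If this happens for all $j\le r$ and $D$ is large, then $|V_r|>t$. This is impossible, since $V_r$ consists of terminals. ∎

An *$L$-sphere* of $G$ is the set of vertices at distance exactly $i$ from some vertex in some induced subgraph of $G$, where $0\le i\le L$.

**Lemma 6.** Let $a,L\ge1$, and let $G$ have at most $2^L$ vertices. If no $L$-sphere contains a subgraph of minimum degree at least $a$, then $\chi(G)\le1000(a+L)$.

*Proof.* Call $A\subseteq V(G)$ *sparse* if every $X\subseteq A$ spans at most $a|X|$ edges. Every $L$-sphere is sparse.

For any nonnegative vertex weights $w$, some sparse set carries at least a quarter of the weight. To see this, let $B_i$ be the ball of radius $i$ about a heaviest vertex. The least $i$ with $w(B_{i+1})\le2w(B_i)$ satisfies $i\le L$. Select the even or the odd spheres in $B_i$, whichever weigh more. Delete $B_{i+1}$ and repeat. No edge joins two different selected spheres, so their union is sparse, and it has the required weight.

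By the minimax theorem, there is a random sparse set containing each vertex with probability at least $1/4$. Put $r=\lceil50(a+L)\rceil$ and take $16r$ independent samples $A_1,\dots,A_{16r}$. By Chernoff's inequality, a given vertex lies in fewer than $2r$ of them with probability at most $e^{-r/2}<2^{-L}$. Fix samples for which every vertex lies in at least $2r$.

For an edge $uv$, let $\mu(uv)$ count the indices $i$ with $u,v\in A_i$. The edges inside any set $X$ have total $\mu$-weight at most $16ra|X|$. So we can order the vertices so that each sends weight at most $32ra$ to earlier vertices.

Colour the vertices in this order. Colour $i$ is *available* at $v$ if $v\in A_i$ and no earlier neighbour has colour $i$. If at least $r$ colours are available, choose one uniformly at random. Otherwise leave $v$ uncoloured.

Let $Y_v$ count the earlier neighbours of $v$ that receive a colour $i$ with $v\in A_i$. Conditionally on all choices before it, a neighbour $u$ does so with probability at most $\mu(uv)/r$. Hence
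$$\mathbb E\,2^{Y_v}\le\prod_u\bigl(1+\mu(uv)/r\bigr)\le e^{32a}.$$
If $v$ is uncoloured then $Y_v>r$, which has probability at most $e^{32a}2^{-r}<2^{-L}$. So some outcome colours every vertex, using $16r\le1000(a+L)$ colours. ∎

## 4. Graphs without near-cliques

A *near-clique* is a nonempty set of at most $m-1$ vertices inducing minimum degree at least $0.9m$.

### Constants

Put $a=10^{-6}m$. There is an absolute constant $0<\beta\le0.01$ such that, for large $m$, every graph with at most $m$ vertices and at least $a^2/2$ edges has a bipartite subgraph $H$, with nonempty parts, satisfying:

**(H1)** For any two vertices in opposite parts and any set $S$ of at most $\beta m$ vertices, $H$ contains a path of length $3$ between them whose interior avoids $S$.

Indeed, with $\varepsilon=10^{-14}$, the regularity lemma gives an $\varepsilon$-regular pair of density at least $20\varepsilon$ whose parts have equal size $s=\Omega(m)$. Delete the at most $\varepsilon s$ vertices on each side with degree below $19\varepsilon s$. After a further $\varepsilon s+2$ vertices are excluded, the remaining neighbourhoods of two opposite vertices still have more than $\varepsilon s$ elements each. By regularity, an edge joins these neighbourhoods.

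Set $K=\lceil5/\beta\rceil$, take $D$ from Lemma 5, and put
$$\ell=13K,\qquad\gamma=\frac{\beta}{8DK^2}.$$
Let $c_0>0$ be sufficiently small in terms of these constants. In Sections 4 and 5, $m$ is sufficiently large and $L=c_0m$.

**Proposition 7.** If $G$ is $C_m$-free, has at most $2^L$ vertices and has no near-clique, then $\chi(G)\le0.97m$.

Fix such a graph $G$ for the rest of this section. A *hub* is a bipartite subgraph $H$ of $G$, with nonempty parts, satisfying (H1) and:

**(H2)** Every edge of $H$ lies on an odd cycle of $G$ of length at most $2L+1$.

By (H1), a hub has minimum degree greater than $\beta m$. Also, any two of its vertices are joined inside it by a path of length at most $4$ whose interior avoids any prescribed set of at most $\beta m/2$ vertices.

**Lemma 8.** If $G[Y]$ contains no hub, then $\chi(G[Y])\le0.002m$.

*Proof.* We have $L\le a$. By Lemma 6, it suffices to show that no $L$-sphere of $G[Y]$ contains a subgraph $J$ of minimum degree at least $a$. Suppose one does.

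Among the longest paths $x_0\dots x_t$ in $J$, choose one minimising the index $j$ of the first neighbour of $x_t$. For each neighbour $x_h$ of $x_t$, the path $x_0\dots x_hx_tx_{t-1}\dots x_{h+1}$ is also longest. Hence all $J$-neighbours of $x_{h+1}$ lie on the cycle $C=x_j\dots x_t$. So $C$ has a chord and spans at least $a^2/2$ edges.

Consider a BFS tree defining the sphere. It closes every edge inside the sphere to an odd cycle of length at most $2L+1$. Thus, if $|C|\le m$, then $G[V(C)]$ contains a hub, a contradiction.

If $|C|>m$, let $z$ be the deepest common ancestor of $V(C)$. It lies $h$ levels above the sphere, where $1\le h\le L$. Let $A$ be the nonempty set of vertices of $C$ below one child of $z$, and let $B=V(C)\setminus A$. The chord lemma gives an $A$–$B$ path of length $m-2h$. The tree closes it to a $C_m$, again a contradiction. ∎

**Lemma 9.** There is no nonempty induced subgraph $J$ of $G$ with $\delta(J)\ge0.96m$ in which every vertex lies in a hub contained in $J$.

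*Proof.* Suppose $J$ exists. All hubs in this proof are contained in $J$.

Take a maximal family of hubs $H_i$ that pairwise share fewer than $\gamma m$ vertices. Let $Z_i$ be the union of the vertex sets of all hubs sharing at least $\gamma m$ vertices with $H_i$. Then $V(H_i)\subseteq Z_i$, and the sets $Z_i$ cover $V(J)$. Discard indices until at most $2^L$ remain, keeping the covering property.

**(R)** For distinct $u,v\in Z_i$ and $|S|\le\gamma m/2$, there is a $u$–$v$ path in $J$ of length at most $12$ which uses an edge of $H_i$ and whose interior avoids $S$.

To prove (R), take hubs $H\ni u$ and $H'\ni v$ that each share at least $\gamma m$ vertices with $H_i$. Choose distinct $u'\in H\cap H_i$ and $v'\in H'\cap H_i$ outside $S\cup\{u,v\}$. Join $u$ to $u'$ in $H$, then $u'$ to $v'$ in $H_i$, then $v'$ to $v$ in $H'$, always avoiding $S$ and the vertices already chosen.

**Step 1. No cycle of length at most $\gamma m$ contains $K$ distinct edges taken respectively from $K$ distinct hubs $H_i$.**

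Suppose $C$ is such a cycle, and mark these edges. If $C$ is even, use (H2) to take an odd cycle through a marked edge. This odd cycle splits into paths with distinct ends on $C$ and no interior vertex on $C$. One of these paths differs in parity from the two arcs of $C$ between its ends, so it forms an odd cycle with either arc. Thus in all cases there is an odd cycle of length at most $2\gamma m$ with at least $K/2$ marked edges.

Treat these edges in turn. For the marked edge from $H_i$, use (H1) to replace it by a path of length $3$ in $H_i$. Then replace an edge of the new path in the same way, and so on. At most $(2+K)\gamma m\le\beta m/2$ vertices of $H_i$ are used by the initial cycle or by the other hubs involved. So we can add at least $\beta m/2$ vertices inside $H_i$.

In total the length grows by at least $K\beta m/4>m$, in steps of two. At some point it equals $m$, a contradiction.

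**Step 2. Grouping the sets $Z_i$.**

Join distinct indices $i,j$ if $J$ has a matching of at least $\gamma m$ edges, each with one end in $Z_i$ and the other in $Z_j$.

Every component of this auxiliary graph has fewer than $K$ vertices. Otherwise, some closed walk of length $2K-2$ visits $K$ indices. Choose disjoint matching edges for its steps and link them by (R). This gives a cycle of length at most $26K$, contrary to Step 1.

For a component $I$, put $Z_I=\bigcup_{i\in I}Z_i$. Linking matching edges in the same way gives:

**(R′)** For distinct $u,v\in Z_I$ and $|S|\le\gamma m/4$, there is a $u$–$v$ path in $J$ of length at most $\ell$ which uses an edge of some $H_i$ with $i\in I$ and whose interior avoids $S$.

**Step 3. One group is almost isolated.**

Let $M_I$ be a maximal matching between $Z_I$ and $V(J)\setminus Z_I$. We claim that $|M_I|<DK^2\gamma m$ for some $I$. Suppose not.

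Assign each vertex $y$ of $J$ to a component $I(y)$ with $y\in Z_{I(y)}$. For each $I'\ne I$, fewer than $K^2\gamma m$ edges of $M_I$ have their outer end assigned to $I'$. So $M_I$ has $D$ edges whose outer ends are assigned to distinct components.

For each $I$, add to $J$ a terminal adjacent to all of $Z_I$. Lemma 5 gives a cycle of length at most $10L+D$ through at least $K$ terminals. Replace its terminals one at a time by paths from (R′). This is possible because $\ell(10L+D)\le\gamma m/4$. The resulting cycle contradicts Step 1.

Fix $I$ as in the claim, and put $Z=Z_I$ and $B=V(M_I)$. Then $|B|\le\beta m/4$ and $|Z|>\beta m$. By maximality of $M_I$, all $J$-neighbours of $Z\setminus B$ lie in $Z\cup B$.

**Step 4. Finding a $C_m$.**

Take $i\in I$, an edge $xy$ of $H_i$, and an odd cycle $C$ through $xy$ of length $g\le2L+1$. Choose an $H_i$-neighbour $z$ of $y$ outside $C$. Lengthen $yz$ repeatedly by (H1), avoiding $C$. This gives $y$–$z$ paths of all odd lengths up to $g+2\ell$, with nested vertex sets.

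Combine these with the two $x$–$y$ arcs of $C$, whose lengths are $1$ and $g-1$. We obtain a set $W$ with $|W|\le2g+2\ell\le\gamma m/8$ that contains $x$–$z$ paths of every length in $[g,g+2\ell]$.

Put $Z'=Z\setminus(B\cup W)$. This set is nonempty and induces minimum degree at least $0.95m$. By (R′), any two vertices of $Z$ are joined by at least $\gamma m/(8\ell)$ paths of length at most $\ell$ whose interiors are disjoint and avoid $W$.

Let $R$ contain each vertex of $V(J)\setminus W$ independently with probability $0.01$. With positive probability, both of the following hold:

* Every vertex of $Z'$ has at least $0.9m$ neighbours in $Z'\setminus R$.
* Any two vertices of $Z$ are joined by $\ell+1$ paths of length at most $\ell$ with disjoint interiors contained in $R$.

Indeed, there are at most $2^{2L}$ conditions. By Chernoff's inequality, each fails with probability at most $e^{-c'm}$, where $c'>0$ does not depend on $c_0$.

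Fix such a set $R$. As $G$ has no near-clique, each component of $J[Z'\setminus R]$ has at least $m$ vertices. By Dirac's theorem, $J[Z'\setminus R]$ contains a path of length $m-g-2\ell$. Join its ends to $x$ and $z$ by disjoint paths through $R$, of total length at most $2\ell$. An $x$–$z$ path of suitable length in $W$ completes a $C_m$, a contradiction. ∎

*Proof of Proposition 7.* Delete vertices one at a time. At each step, Lemma 9 lets us do one of two things:

* delete a vertex of current degree less than $0.96m$ and put it in $X$;
* delete a vertex lying in no hub contained in the current graph and put it in $Y$.

Colouring greedily in reverse order gives $\chi(G[X])\le0.96m+1$. The graph $G[Y]$ contains no hub, as one sees by considering the first deleted vertex of such a hub. Lemma 8 completes the proof. ∎

## 5. The exponential upper bound

**Proposition 10.** Let $G$ be a $C_m$-free graph of any order. Suppose that a set $S$ of at most $2^L$ vertices contains every triangle of $G$, and that $\chi(G-S)\le0.01m$. Then $\chi(G)\le m-1$.

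Taking $S=V(G)$ gives Theorem 2.

*Proof.* The hypotheses pass to induced subgraphs. We first establish four facts about a near-clique $Q$.

**(Q1)** If $j\ge2$ and $j+|A|\le0.8m$, then any two vertices of $Q$ are joined in $Q$ by a path of length $j$ whose interior avoids $A$.

Build the first $j-2$ edges greedily. Then use the fact that any two vertices have at least $0.8m$ common neighbours in $Q$. That fact also shows $Q\subseteq S$.

An *ear* is a path of length $2$ or $3$ with its ends in $Q$ and its interior outside $Q$. Fix a maximal family of vertex-disjoint ears. Let $\widehat Q$ be the union of $Q$ and these ears. Let $X_Q$ be the set of vertices of $Q$ on none of them.

**(Q2)** We have $|\widehat Q|\le m-1$ and $|Q\setminus X_Q|\le0.2m$. No ear has both ends in $X_Q$ and its interior disjoint from $\widehat Q$.

Suppose $|\widehat Q|\ge m$. Then $Q$ together with some at most $0.1m$ of the ears has $m$ or $m+1$ vertices. In the second case, delete a vertex of $Q$ lying on none of these ears. Represent each ear by an edge between its ends. Pósa's theorem gives a Hamilton cycle of what remains of $Q$ through these edges, and hence a $C_m$. So $|\widehat Q|\le m-1$, and there are at most $0.1m$ ears. The last assertion follows from maximality of the family.

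**(Q3)** Distinct inclusion-maximal near-cliques $Q,Q'$ share at most one vertex.

If $|Q\cap Q'|\ge0.4m$, every vertex of $Q'$ has at least $0.3m$ neighbours in $Q$, and so at least two in $X_Q$. By (Q2), $Q'\subseteq\widehat Q$. Then $Q\cup Q'$ is a near-clique, contrary to maximality.

If $2\le|Q\cap Q'|<0.4m$, take two common vertices. By (Q1), join them by a path of length $\lfloor0.3m\rfloor$ in $Q'$ with interior outside $Q$, and by a path of length $m-\lfloor0.3m\rfloor$ in $Q$. This gives a $C_m$, and proves (Q3).

In particular, there are at most $2^{2L}$ maximal near-cliques.

**(Q4)** If $G$ has a near-clique, then there are a maximal near-clique $Q$ and a set $B$ with $|B|\le4D$ that meets every path of length at most $3$ from $Q$ to another maximal near-clique. Paths of length zero are included.

For each maximal near-clique, add a terminal adjacent to all its vertices. In the new graph, no cycle of length at most $0.01m$ contains two or more terminals. Otherwise, use (Q1) to replace all but two of its terminals by unused vertices of their near-cliques. Then replace the last two by paths of length at most $0.6m$ each, so that the total length is $m$. By (Q3), each such path has to avoid at most $0.01m+1$ vertices of its near-clique, so (Q1) applies and we obtain a $C_m$.

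If (Q4) fails, every maximal near-clique has $D$ disjoint paths of length at most $3$ to other maximal near-cliques. By the previous paragraph, no two of them lead to the same one. Lemma 5 now gives a cycle of length at most $20L+D\le0.01m$ through at least two terminals. This contradiction proves (Q4).

**The colouring.** Call $\lfloor0.01m\rfloor$ of the $m-1$ colours *spare*. Let $U(G)$ be the union of all near-cliques. We prove the following by induction on $|V(G)|$.

> There are a proper $(m-1)$-colouring $\varphi$ of $G$ and a map $f$ from $U(G)$ to the spare colours such that every $v\notin U(G)$ with a spare colour has a neighbour $u\in U(G)$ with $f(u)=\varphi(v)$.

If there is no near-clique, Proposition 7 applied to $G[S]$ gives $\chi(G)\le0.98m$. So no spare colour is needed.

Otherwise take $Q,B$ from (Q4). Obtain $X$ from $X_Q$ by removing every vertex that lies in $B$ or has a neighbour in $B\setminus\widehat Q$. By (Q2), a vertex outside $\widehat Q$ has at most one neighbour in $X_Q$. Hence $|Q\setminus X|\le0.2m+4D$, and $X\ne\emptyset$.

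Let $Y$ be the set of neighbours of $X$ outside $\widehat Q$. Each $y\in Y$ has a unique neighbour $x(y)\in X$, and $B\cap(X\cup Y)=\emptyset$.

Take $\varphi,f$ for $G-X$ by induction, and put $U'=U(G-X)$. The set $Q\setminus X$ is too small to contain a near-clique. So every vertex of $U'$ lies in a maximal near-clique of $G$ other than $Q$. Choose a spare colour $*$ outside $\varphi(B)\cup f(B\cap U')$.

No vertex $v$ of $G-X$ that lies in $Y$ or has a neighbour in $Y$ has colour $*$. Indeed, such a vertex $v$ would lie outside $B$. It would either belong to $U'$, or have a neighbour $u\in U'$ with $f(u)=*$ and hence $u\notin B$. Either way there would be a path of length at most $3$ from $X$ to $U'$ avoiding $B$, contrary to (Q4).

Give the vertices of $X$ distinct colours not used on $\widehat Q\setminus X$. This is possible since $|\widehat Q|\le m-1$. Every monochromatic edge now has the form $x(y)y$. Recolour each such $y$ with $*$.

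By the previous paragraph but one, the old colour of $y$, which is the colour of $x(y)$, is not $*$, and no other neighbour of $y$ had colour $*$. Also, two recoloured vertices $y,y'$ are nonadjacent. If $x(y)=x(y')$, they had the same colour. If $x(y)\ne x(y')$, an edge $yy'$ would contradict (Q2). So the new colouring is proper.

Finally, set $f=*$ on $U(G)\setminus U'$, which contains $X$. Each recoloured vertex $y$ has the required neighbour $x(y)$. Every other vertex outside $U(G)$ with a spare colour keeps its previous one. This completes the induction. ∎

*Proof of the upper bound in Theorem 1.* Put $c=c_0/3$. Let $G$ be $C_m$-free with $n$ vertices and minimum degree at least $2^{-L/3}n$, where $n$ is large.

By Lemma 4 and (B), there is a partition of $V(G)$ into independent sets $V_i\subseteq N^2(s_i)$, $1\le i\le t$, where $t\le2^{L/2}$. Any two vertices in the same part are joined by a walk of four good edges. Let $H$ be the graph on $\{1,\dots,t\}$ in which $ij$ is an edge if $G$ has an edge between $V_i$ and $V_j$.

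Suppose $i_1\dots i_r$ is an odd cycle in $H$ with $r\le m/5$. Choose any edges $e_1,\dots,e_r$ of $G$ representing its edges, and link them by good walks of length four. The resulting closed walk has odd length $5r\le m$. It contains an odd cycle, which has no good edge and so uses only the edges $e_j$.

Only two of the $e_j$ meet each part $V_{i_j}$. Hence $e_1,\dots,e_r$ themselves form a cycle, in this order. In particular, each $e_j$ is determined by the others. As the choices were arbitrary, every edge of $i_1\dots i_r$ is represented by exactly one edge of $G$.

Let $S$ consist of the ends of those edges of $G$ that are the only edge between their two parts. Then $|S|\le t^2\le2^L$, and $S$ contains every triangle of $G$.

The graph $G-S$ maps to the spanning subgraph $H'$ of $H$ formed by the edges represented at least twice. This graph has no odd cycle of length at most $m/5$, so its $L$-spheres are independent. Lemma 6 gives
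$$\chi(G-S)\le\chi(H')\le1000(1+L)\le0.01m.$$
Proposition 10 now gives $\chi(G)\le m-1$. ∎

## 6. Lower bounds

Call a finite graph $T$ an *obstruction* if it has no homomorphism to a $C_m$-free graph. We use the following theorem.

**Nešetřil–Zhu** [NZ]. For every finite graph $T$ and integer $b$, there are a finite graph $W$ of girth greater than $m$ and a homomorphism $\psi:W\to T$ with this property: if $W$ maps to a graph with at most $b$ vertices, then $T$ maps to that graph too.

**Lemma 11** [WWX]. If $T$ is an obstruction of odd girth at least $m$, then $\delta_{\rm hom}(C_m)\ge1/(2|V(T)|)$.

*Proof.* Given $b$, take $W,\psi$ as above. For each $x\in V(T)$, add a copy of $K_{r,r}$ and join one of its sides completely to $\psi^{-1}(x)$. The resulting graph maps to $T$ with a pendant path of length two attached at each vertex.

Any $C_m$ must use a new vertex. Removing the pendant excursions from its image gives a closed odd walk in $T$ of length less than $m$, which is impossible. So the graph is $C_m$-free. It has no $C_m$-free image on at most $b$ vertices, and its minimum degree ratio approaches $1/(2|V(T)|)$ as $r\to\infty$. ∎

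For a graph $H$ without isolated vertices, the generalised Mycielski graph $M(H)$ has a root $w$ and vertices $v^i$ for $v\in V(H)$ and $0\le i\le k-2$. Its edges are:

* $u^0v^0$ and $u^iv^{i+1}$, for all ordered adjacent pairs $u,v$ and $0\le i<k-2$;
* $wv^{k-2}$, for all $v$.

It has $(k-1)|V(H)|+1$ vertices, all within distance $k-1$ of $w$. If $H$ has odd girth at least $m$, so does $M(H)$. Indeed, an odd cycle avoiding $w$ projects to a closed walk in $H$, and an odd cycle through $w$ must use an edge in layer $0$.

### 6.1 The asymptotic bound

In a BFS tree we order the vertices by discovery. The parent of each non-root vertex is then its earliest neighbour. Write $d(v)$ for the depth of $v$.

**Lemma 12.** Let $F$ be a connected $C_m$-free graph with a BFS tree of depth at most $k-1$. The non-tree edges of $F$ form an $(m+2)$-colourable graph.

*Proof.* Draw the tree with each level ordered from left to right by discovery. Call a non-tree edge *horizontal* if its ends have equal depth, and *vertical* otherwise. Direct horizontal edges from left to right. Direct vertical edges from the deeper end $u$ to the other end $v$; note that the parent of $u$ precedes $v$.

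Thus, for every arc, the subtree of its tail lies entirely to the left of the subtree of its head. So the orientation is acyclic, and no vertex of a directed path is an ancestor of another.

We claim that on every directed path $v_0\dots v_t$,
$$\#\text{horizontal edges}-\#\text{vertical edges}\le m-1.\tag{1}$$
Let $h_i$ be the depth of the deepest common ancestor of $v_{i-1}$ and $v_i$. For $p<q$, the deepest common ancestor of $v_p$ and $v_q$ has depth $\min_{p<i\le q}h_i$. So $v_p\dots v_q$ and the tree path between its ends form a cycle of length
$$\lambda(p,q)=q-p+d(v_p)+d(v_q)-2\min_{p<i\le q}h_i.$$
In particular, $\lambda(p,q)\ne m$. Put
$$f(p)=d(v_p)-p,\qquad g(q)=q+d(v_q)-2\min_{1\le i\le q}h_i.$$
The sequence $f$ drops by $1$ at horizontal edges and by $2$ at vertical edges. So it skips exactly one integer for each vertical edge. The sequence $g$ is nondecreasing, and it increases strictly at horizontal edges.

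Suppose the $q$th edge is horizontal and at least $m$ of the first $q$ edges are horizontal. Choose $e\le q$ minimising $h_e$. Then $\lambda(p,q')=f(p)+g(q')$ whenever $p<e\le q'\le q$.

We have $\lambda(e-1,e)\le2(k-1)+1=m$. As $q'$ runs from $e$ to $q$, the value $\lambda(e-1,q')$ grows in steps of $0$ or $1$ and never equals $m$. Hence
$$\lambda(e-1,q)<m\le q<\lambda(0,q).$$
So $m-g(q)$ is one of the integers skipped by $f$. Different choices of $q$ give different integers, which proves (1).

Let $\rho(v)$ be the maximum of the left side of (1) over directed paths ending at $v$, including the trivial path. Then $0\le\rho(v)\le m-1$. Along a horizontal arc $\rho$ rises by at least $1$. Along a vertical arc it falls by at most $1$. Thus $\rho(v)-2d(v)$ rises by between $1$ and $m+1$ along every arc. Its residue modulo $m+2$ is a proper colouring. ∎

**Lemma 13.** There is a graph $H$ with at most $m^{(1/2+o(1))m}$ vertices, no isolated vertex, odd girth at least $5m$, and $\chi(H)\ge m+5$.

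*Proof.* Put $n=m+5$, $t=\sqrt{2n\ln n}$ and $R=n+3mt$. The vertices of $H$ are the points $x\in\mathbb Z^n$ with $R-n\le\|x\|_1\le R+n$. Join $x,y$ if $\|x+y\|_1\le t$. In particular, $x$ is adjacent to $-x$.

For a closed walk $x_0x_1\dots x_j$ of odd length $j$, the alternating sum of the vectors $x_i+x_{i+1}$ is $2x_0$. So $jt\ge2\|x_0\|_1\ge6mt$, and $j\ge6m$.

The unit cubes centred at the vertices lie in the $\ell_1$-ball of radius $R+2n$. Therefore
$$|V(H)|\le\frac{(2(R+2n))^n}{n!}\le\bigl(O(\sqrt{m\ln m})\bigr)^{m+5}.$$

Suppose nonempty independent sets $A_1,\dots,A_q$ cover $H$, where $q\le n-1$. Using $\ell_1$-distance, define on $\mathbb Z^n$
$$h_i(x)=\operatorname{dist}(-x,A_i)-\operatorname{dist}(x,A_i).$$
Each $h_i$ is odd and $2$-Lipschitz, and $h_i>t$ on $A_i$.

For $z\in\mathbb R^n$ with $\|z\|_1=R$, round each coordinate independently up or down to an integer, preserving its mean. The resulting point $X_z$ is always a vertex of $H$. The map $z\mapsto(\mathbb E\,h_i(X_z))_{i\le q}$ is continuous and odd. By the Borsuk–Ulam theorem, it vanishes at some $z$.

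For this $z$, the bounded differences inequality gives
$$\mathbb P(X_z\in A_i)\le\mathbb P(h_i(X_z)>t)\le e^{-t^2/(2n)}=1/n.$$
These probabilities sum to less than $1$, a contradiction. ∎

*Proof of the lower bound in Theorem 1.* Take $H$ from Lemma 13. Let $H^5$ be the graph on $V(H)$ joining the ends of all walks of length five. It contains $H$ and has odd girth at least $m$. By Lemma 11, it suffices to show that $T=M(H^5)$ is an obstruction.

Suppose $\phi$ is a homomorphism from $T$ whose image $F$ is $C_m$-free. A BFS tree of $F$ rooted at $\phi(w)$ has depth at most $k-1$. Identify $H^5$ with layer $0$ of $T$. For $x\in V(H)$, put
$$A_x=\{\phi(x'):H\text{ has a walk of length two from }x\text{ to }x'\}.$$
Then $\phi(x)\in A_x$. If $xy\in E(H)$, then $A_x$ is completely joined to $A_y$ in $F$.

The vertices $x$ with $|A_x|=1$ induce a bipartite subgraph of $H$. Indeed, along a walk in that subgraph $\phi$ repeats every two steps, which rules out closed odd walks.

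For every other $x$, let $u_x$ be the latest vertex of $A_x$ in the BFS order. If two such vertices $x,y$ are adjacent, then $u_xu_y\in E(F)$. This is not a tree edge, because $u_y$ has a neighbour earlier than $u_x$, and vice versa.

Lemma 12 now gives $\chi(H)\le2+(m+2)$, a contradiction. ∎

### 6.2 The explicit bound for $k\ge4$

Let $T$ be obtained from $K_2$ by applying $M$ exactly $m-2$ times. It has odd girth at least $m$, and
$$|V(T)|=2(k-1)^{2k-3}+\frac{(k-1)^{2k-3}-1}{k-2}\le\tfrac52(k-1)^{2k-3}.$$
The **zig-zag theorem** of Simonyi and Tardos [ST] applies to $T$. It says that in every proper colouring of $T$ by linearly ordered colours, some complete bipartite subgraph has $m$ distinctly coloured vertices which, listed by colour, alternate between its sides.

Suppose $T$ has a $C_m$-free homomorphic image $F$. Order $V(F)$ by BFS from the image of the root. We obtain vertices $v_1<\dots<v_m$ of $F$ with $v_iv_j\in E(F)$ whenever $i-j$ is odd. Put $h=d(v_1)$.

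If $d(v_2)=h$, the tree path from $v_1$ to $v_2$ has even length at most $m-1$, and its interior avoids all the $v_i$. The complete bipartite graph has $v_1$–$v_2$ paths of all odd lengths up to $m-2$. This gives a $C_m$.

Otherwise $d(v_2)=d(v_3)=d(v_4)=h+1$, since $v_4$ is adjacent to $v_1$. The tree path from $v_1$ to $v_3$ has odd length at most $m-2$, and its interior avoids all the $v_i$. The complete bipartite graph has $v_1$–$v_3$ paths of all even lengths from $2$ to $m-1$. This again gives a $C_m$.

So $T$ is an obstruction, and Lemma 11 proves Theorem 3(3). ∎

### 6.3 The pentagon

Let $m=5$. Let $\Sigma\cong S^3$ be the boundary of $[-2,2]^4$, subdivided into unit cubes. Let $T$ be the graph on the integer points of $\Sigma$ in which $x\sim y$ if $\|x+y\|_\infty\le1$. It contains the 5-cycle
$$(2,1,0,-1),\ (-1,-2,-1,0),\ (0,1,2,1),\ (1,0,-1,-2),\ (-2,-1,0,1).$$

We use **Ky Fan's theorem** [Fa], in the form given in [ST]. Suppose finitely many linearly ordered closed sets cover $S^3$, and none contains an antipodal pair. Then there are sets $A_1<\dots<A_5$ among them and a point $z$ with $(-1)^iz\in A_i$ for all $i$.

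**Lemma 14.** $T$ is an obstruction.

*Proof.* Suppose $\phi:T\to F$, where $F$ is $C_5$-free.

*Triangles in $F$.* Group the triangles of $F$ by the equivalence relation generated by sharing an edge. Call the union of a class a *piece*. Each piece is a $K_4$ or a book, that is, a set of triangles on one common edge, its spine. Indeed, given distinct triangles $abc$, $abd$ and $ace$, we must have $e=d$, since otherwise $aecbd$ is a $C_5$. Also, no triangle joins an edge of a $K_4$ to a fifth vertex.

Let $E_0$ consist of all edges of the $K_4$ pieces and one spine from each book. Every triangle has zero or two edges outside $E_0$.

A 4-cycle through an edge $ab$ of a triangle $abc$ must contain $c$. So it has a chord and lies in the piece containing $ab$. A book has no 4-cycle through its spine. Hence every 4-cycle meeting $E_0$ lies in a $K_4$ piece. As each edge lies in at most one piece, no copy of $K_{2,3}$ contains an edge of $E_0$.

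*A parity function.* For $e\in E(T)$, let $\omega(e)\in\mathbb Z_2$ be $0$ if $\phi(e)\in E_0$, and $1$ otherwise. A closed 4-walk in $F$ is a 4-cycle or uses each edge an even number of times. A closed 5-walk in $F$ is a triangle together with an edge traversed twice. So $\omega$ sums to zero on every closed walk of length $4$ or $5$ in $T$.

For a unit edge $xx'$ of $\Sigma$, put $\eta(xx')=\omega(xy)+\omega(x'y)$, where $y$ is a common $T$-neighbour, such as $-x$. This does not depend on $y$. The corners of a unit square have a common $T$-neighbour, so $\eta$ sums to zero around every square. As $\Sigma$ is simply connected, there is $s:V(T)\to\mathbb Z_2$ with $\eta(xx')=s(x)+s(x')$.

The $T$-neighbourhood of a vertex $y$ is the set of integer points in a union of pairwise intersecting faces of a box. So it is connected by unit edges of $\Sigma$. Therefore $\omega(xy)+s(x)+s(y)$ is the same for all edges at $y$. Since $T$ is connected, this quantity is constant on $E(T)$. Summing over the 5-cycle shows that the constant is zero. Thus
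$$\omega(xy)=s(x)+s(y)\qquad\text{for all }xy\in E(T).\tag{2}$$

*Applying Ky Fan's theorem.* Colour $x$ by the pair $(s(x),\phi(x))$, and order these pairs lexicographically. This colouring is proper. For each colour, take the points of $\Sigma$ within $\ell_\infty$-distance $1/2$ of a vertex of that colour. These closed sets cover $\Sigma$, and none contains an antipodal pair.

Ky Fan's theorem gives vertices $v_1,\dots,v_5$ with strictly increasing colours such that $v_i\sim v_j$ whenever $i-j$ is odd. If two vertices on the same side of this $K_{2,3}$ had the same image under $\phi$, then (2) would give them the same colour. So $\phi$ is injective on these five vertices.

Some consecutive $v_i,v_{i+1}$ have the same value of $s$. By (2), their edge maps into $E_0$. So $F$ has a $K_{2,3}$ containing an edge of $E_0$, a contradiction. ∎

*Proof that $\delta_{\rm hom}(C_5)\ge1/8$.* Given $b$, take $W$ and $\psi:W\to T$ from the Nešetřil–Zhu theorem. Add four disjoint copies of $K_{r,r}$, with sides $X_i^+,X_i^-$ for $1\le i\le4$, where $r$ is large. For each $u\in V(W)$, choose one index $i$ and sign $\epsilon$ with $\psi(u)_i=2\epsilon$, and join $u$ to all of $X_i^\epsilon$.

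The resulting graph has $8r+|V(W)|$ vertices and minimum degree at least $r$. By Lemma 14, it has no $C_5$-free image on at most $b$ vertices. It remains to check that it is $C_5$-free.

A 5-cycle must contain both new vertices and vertices of $W$. If its new vertices form two runs, some run of $W$-vertices is a single vertex. Both neighbours of that vertex lie in one set $X_i^\epsilon$, so we can replace it by an unused vertex of $X_i^{-\epsilon}$. We may therefore assume that the new vertices form a single run. This run lies in one $X_i^+\cup X_i^-$.

The remaining vertices form a $u$–$v$ path in $W$ of length $j$, where $0\le j\le3$, and the run has $4-j$ vertices. Following the run gives $\psi(v)_i=-(-1)^j\psi(u)_i$, with $|\psi(u)_i|=2$. Following the path in $W$ gives
$$|\psi(v)_i-(-1)^j\psi(u)_i|\le j\le3.$$
The left side equals $4$, a contradiction. This completes the proof of Theorem 3. ∎
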